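\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Percolation through Isoperimetry: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-regular $n$-vertex graph in which every set $S$ of at most $\frac n2$ vertices sends at least $C|S|$ edges to its complement, and let $p=\frac{1+\epsilon}{d}$. Diskin, Erde, Kang, and Krivelevich showed that if $C$ is large in terms of $\epsilon$, then $G_p$ typically has a giant component of about the same relative size as that of the supercritical binomial random graph, and no other component of comparable order. We give a short, self-contained proof, with slightly better error terms and with failure probability at most $\exp\{-\sqrt{C}n/d\}$.

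The main idea is to consider the least number of components whose union contains many neighbours of every vertex. This parameter is monotone and changes by at most one when an edge is added, so a first-moment estimate is enough to bound its upper tail.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}
For a graph $G$ and $p\in[0,1]$, let $G_p$ be the random spanning subgraph in which the edges of $G$ are present independently, each with probability $p$. We write $L_1$ and $L_2$ for its largest and second-largest components. For $\epsilon>0$, let $y=y(\epsilon)\in(0,1)$ be determined by
\begin{equation}\label{e: y}
1-y=\exp\{-(1+\epsilon)y\}.
\end{equation}
Erd\H{o}s and R\'enyi \cite{ER60} proved that if $G=K_n$ and $p=\frac{1+\epsilon}{n}$, then typically $|L_1|=(1+o(1))yn$ and $|L_2|=O_\epsilon(\log n)$. The same behaviour, at $p=\frac{1+\epsilon}{d}$, was later found in the $d$-dimensional hypercube \cite{AKS82,BKL92} and in $d$-regular pseudo-random graphs \cite{FKM04}. For expanders of bounded degree, see \cite{ABS04}.

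Diskin, Erde, Kang, and Krivelevich \cite{DEKK} showed that, as far as the giant component is concerned, regularity and a mild amount of edge expansion are all that is needed. Write $\partial_G(S)$ for the number of edges of $G$ leaving a set $S$, and let
\[
i(G)\coloneqq\min\left\{\frac{\partial_G(S)}{|S|}\colon S\subseteq V(G),\ 1\le |S|\le \frac{|V(G)|}{2}\right\}
\]
be the \emph{isoperimetric constant} of $G$.

\begin{thm}[{\cite[Theorem 1]{DEKK}}]\label{th: DEKK}
For every small constant $\epsilon>0$ there is $C_0(\epsilon)$ with the following property. Suppose that $C\ge C_0(\epsilon)$, that $G$ is a $d$-regular $n$-vertex graph with $d=\omega(1)$ and $i(G)\ge C$, and that $p=\frac{1+\epsilon}{d}$. Then, with probability at least $1-\exp\{-\sqrt Cn/d\}$,
\[
\big||L_1|-yn\big|\le\frac{10n}{C^{1/20}}\qquad\text{and}\qquad |L_2|\le(1+o_d(1))\frac{10n}{C^{1/20}}.
\]
\end{thm}

This is the form stated in the arXiv version of \cite{DEKK}. Some steps of the argument given there hold only with probability $1-o_d(1)$, and the theorem is quoted in \cite[Theorem 1.1]{DKKM26} with an additional $o_d(1)$ in the failure probability. We will prove the stronger form, without this term.

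The proof in \cite{DEKK} follows the plan of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS82}: show that large components are present near almost every vertex, and then join them by sprinkling. Most of the work goes into the first step, where one needs all but $O(n/d)$ vertices to have $\Omega(d)$ neighbours in components of order $\Omega(d)$. This is done by enumerating forests and by analysing a search process which runs in epochs and uses its own round of sprinkling. Diskin and Krivelevich \cite{DK24}, working under additional assumptions on the expansion of small sets, prove a density statement of this kind without the extra round, by combining forest enumeration with a search started from many vertices at once. A variant of Theorem \ref{th: DEKK} which trades global expansion for expansion of small sets was recently obtained, again by the two-step plan, by Diskin, Kang, Krivelevich, and Markbreit \cite{DKKM26}.

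\subsection{Main result}
We give a short proof of the following non-asymptotic statement.

\begin{theorem}\label{th: main}
There is an absolute constant $C_1$ such that the following holds. Let $0<\epsilon\le1$, let $C\ge C_1\epsilon^{-16}$, let $G$ be a $d$-regular $n$-vertex graph with $i(G)\ge C$, and let $p=\frac{1+\epsilon}{d}$. Then, with probability at least $1-\exp\{-\sqrt Cn/d\}$,
\[
\big||L_1|-yn\big|\le\frac{50n}{C^{1/16}}\qquad\text{and}\qquad |L_2|\le\frac{50n}{C^{1/16}}.
\]
\end{theorem}

Since $50C^{-1/16}\le10C^{-1/20}$ for all large $C$, Theorem \ref{th: main} contains Theorem \ref{th: DEKK}, whether or not $C$ and $\epsilon$ depend on $d$. It also lowers the value of $C_0(\epsilon)$ from order $\epsilon^{-40}$, given in \cite{DEKK}, to order $\epsilon^{-16}$.

We keep the plan of \cite{AKS82,DEKK}, but change what is proved in its first step. We do not ask that the components used be large. We ask only that they be \emph{few}, and that \emph{every} vertex have nearly $yd$ neighbours in their union. Let $\kappa$ be the least number of components which achieves this. There are then no exceptional vertices to keep track of, and double counting shows that the union has nearly $yn$ vertices. Moreover, $\kappa$ is a monotone $1$-Lipschitz function of the edges. Such a function has an exponential tail beyond its mean, provided that the mean is taken at a slightly different edge probability. An inequality of this type is due to Alon, Gravin, Pollner, Rubinstein, Wang, Weinberg, and Zhang \cite{AGPRWWZ25}, and we prove the version we need in a few lines.

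As a result, we only ever explore the component of a single vertex. The enumeration of trees and forests, the search in epochs, the third round of exposure, and the lemma on random matchings used in \cite{DEKK} all disappear. The only facts we quote are Chernoff's bound and the equation for the survival probability of a Galton--Watson tree.

Section \ref{s: prel} contains notation, the concentration inequality, and the exploration process. Theorem \ref{th: main} is proved in Section \ref{s: proof}, and Section \ref{s: discussion} contains some closing remarks.

\section{Preliminaries}\label{s: prel}
Throughout, $G=(V,E)$ is a $d$-regular graph on $n$ vertices, and neighbours are always taken in $G$. We write $N(v)$ for the neighbourhood of $v$, we set $d(v,A)=|N(v)\cap A|$, and for disjoint sets $A,B$ we write $e(A,B)$ for the number of edges of $G$ between them. For a spanning subgraph $H\subseteq G$, the component of $v$ in $H$ is denoted by $K_H(v)$. Components are identified with their vertex sets.

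We use Chernoff's bound in the following form (see \cite[Theorem 2.1]{JLR00}).

\begin{lemma}\label{l: chernoff}
If $X$ is a binomial random variable with mean $\mu>0$, then $\PP[X\le\mu-t]\le\exp\{-\frac{t^2}{2\mu}\}$ for every $t\ge0$.
\end{lemma}

The first inequality of the next lemma is, up to the choice of parameters, the `bicriterion' inequality of \cite[Theorem 3]{AGPRWWZ25}, which is proved there by the entropy method. We also need its counterpart for the lower tail. A direct induction gives both.

\begin{lemma}\label{l: concentration}
Let $b>0$, and let $f$ be a real function on the spanning subgraphs of $G$ such that $0\le f(H+e)-f(H)\le b$ for every $H$ and every $e\in E$. Let $0<\delta<1$ and $0\le q\le\frac12$. Then, for every $t\ge0$,
\[
\PP\left[f(G_q)\ge\EE f(G_{(1+\delta)q})+t\right]\le e^{-\delta t/b}
\qquad\text{and}\qquad
\PP\left[f(G_q)\le\EE f(G_{(1-\delta)q})-t\right]\le e^{-\delta t/b}.
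\]
\end{lemma}
\begin{proof}
We may assume that $b=1$. Let $\lambda\in\{\delta,-\delta\}$ and $r=(1+\lambda)q$. View $f$ as a function on $\{0,1\}^m$, and write $\EE_q$ for expectation with respect to independent Bernoulli$(q)$ coordinates. By Markov's inequality, it is enough to prove that
\[
\EE_q\, e^{\lambda f}\le e^{\lambda\EE_rf}.
\]
We use induction on $m$, the case $m=0$ being trivial. For $a\in[0,1]$ we have $e^{\lambda a}-1\le\lambda a+\lambda^2a^2\le\lambda(1+\lambda)a$, and so $1-q+qe^{\lambda a}\le 1+\lambda ra\le e^{\lambda ra}$. Taking $a=f(x,1)-f(x,0)$, where $x\in\{0,1\}^{m-1}$, we obtain
\[
(1-q)e^{\lambda f(x,0)}+qe^{\lambda f(x,1)}\le e^{\lambda g(x)},\qquad\text{where } g(x)\coloneqq(1-r)f(x,0)+rf(x,1).
\]
The increments of $g$ again lie in $[0,1]$. Hence $\EE_q\,e^{\lambda f}\le\EE_q\,e^{\lambda g}\le e^{\lambda\EE_rg}=e^{\lambda\EE_rf}$.
\end{proof}

\subsection{Exploring a component}\label{s: explore}
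As in \cite{KS13,DEKK}, we generate a component from a sequence of random bits. Let $X_1,X_2,\ldots$ be independent Bernoulli$(q)$ variables, where $0<q<1$, and let $Z_j=X_1+\cdots+X_j$. At first only the vertex $v$ is discovered. As long as some unqueried edge joins a discovered vertex to an undiscovered one, we query such an edge. If this is the $j$-th query and $X_j=1$, then the other endpoint becomes discovered. The final discovered set $K$ is distributed as $K_{G_q}(v)$, and for every integer $w\ge1$:
\begin{enumerate}[(E1)]
\item\label{E1} If $|K|=w\le d$, then $Z_{w(d-w)}<w$. Indeed, at least $w(d-w)$ edges leave $K$, all of them were queried, and only $w-1$ queries were successful.
\item\label{E2} If $|K|>w$, then $Z_{wd}\ge w$. Indeed, every query up to the $w$-th successful one concerns an edge incident to one of the first $w$ discovered vertices.
\end{enumerate}
For a positive integer $s$, put
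\[
\theta_s\coloneqq\PP\left[Z_{ws}\ge w\text{ for all }w\ge1\right].
\]
Reading the $j$-th block of $s$ bits as the offspring of the $j$-th individual, we see that $\theta_s$ is the survival probability of a Galton--Watson tree with offspring distribution $\mathrm{Bin}(s,q)$. Thus, if $sq>1$, then (see \cite[Section 4.3.4]{D19})
\begin{equation}\label{e: theta}
0<\theta_s<1\qquad\text{and}\qquad 1-\theta_s=(1-q\theta_s)^s.
\end{equation}

\section{Existence and uniqueness of the giant component}\label{s: proof}
Let $\epsilon$, $C$, $G$ and $p$ be as in Theorem \ref{th: main}, and set
\[
\delta\coloneqq C^{-1/16},\qquad k\coloneqq\lceil d^{1/4}\rceil,\qquad M\coloneqq\frac{\sqrt Cn}{d},\qquad p_1\coloneqq(1-\delta)p,\qquad p_2\coloneqq\frac{\delta}{d}.
\]
Note that $d\ge i(G)\ge C$. By taking $C_1$ large, we may therefore assume that $\delta$ is smaller, and $d$ and $M$ are larger, than any given absolute constant, and that
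\[
\epsilon\ge60\delta,\qquad \delta^2\ge d^{-1/8},\qquad k\le\delta d.
\]
By \eqref{e: y} we have $1+\epsilon=-\frac{\log(1-y)}{y}\le\frac1{1-y}$, and so $y\ge\frac\epsilon2\ge30\delta$.

For a spanning subgraph $H\subseteq G$, let
\[
V_L(H)\coloneqq\{v\in V\colon|K_H(v)|\ge k\}.
\]
Call a set $W\subseteq V$ \emph{dense} if $d(v,W)\ge(y-22\delta)d$ for every $v\in V$. Since $\sum_vd(v,W)=d|W|$, a dense set satisfies
\begin{equation}\label{e: dense}
|W|\ge(y-22\delta)n.
\end{equation}
Finally, let $\kappa(H)$ be the least number of components of $H$ whose union is dense. This is well defined, as $V$ itself is dense.

The proof has four steps. We estimate the probability that one vertex lies in $V_L$, and deduce that $V_L$ takes up about a $y$-fraction of any fixed set of at least $d$ vertices. Applying this to neighbourhoods, we bound $\kappa(G_{p_1})$. Sprinkling with probability $p_2$ then connects almost all of the resulting dense set. The assumption on $i(G)$ is needed, beyond the inequality $d\ge C$, only in this last step.

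We begin with the usual comparison to a branching process, keeping track of the error.

\begin{lemma}\label{l: one vertex}
Let $|q-p|\le3\delta p$ and let $v\in V$. Then
\[
\PP\left[k\le|K_{G_q}(v)|\le\delta d\right]\le\frac1d\qquad\text{and}\qquad\big|\PP[v\in V_L(G_q)]-y\big|\le21\delta.
\]
\end{lemma}
\begin{proof}
Let $m=\lfloor(1-\delta)d\rfloor\ge(1-2\delta)d$. For $s\in\{m,d\}$, both $sq$ and $\frac{sq}{1-q}$ lie within $10\delta$ of $1+\epsilon$, and in particular $sq\ge1+\frac\epsilon2$. On $(0,1)$, the function
\[
h(x)\coloneqq-\frac{\log(1-x)}{x}=1+\frac x2+\frac{x^2}3+\cdots
\]
satisfies $h'(x)\ge\frac12$ and $1\le h(x)\le\frac1{1-x}$. By \eqref{e: y} and \eqref{e: theta}, we have $h(y)=1+\epsilon$ and $h(\theta_s)=sq\cdot h(q\theta_s)\in\big[sq,\frac{sq}{1-q}\big]$. Hence
\[
|\theta_s-y|\le20\delta\qquad\text{for }s\in\{m,d\}.
\]
Next, $Z_{wm}$ has mean $\mu\ge(1+\frac\epsilon2)w$, so $\mu-w\ge\frac{\epsilon\mu}3$. Lemma \ref{l: chernoff} gives $\PP[Z_{wm}<w]\le e^{-\epsilon^2w/18}\le e^{-\delta^2w}$, and therefore
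\begin{equation}\label{e: late}
\PP\left[Z_{wm}<w\text{ for some }w\ge k\right]\le2\delta^{-2}e^{-\delta^2k}\le2d^{1/8}\exp\{-d^{1/8}\}\le\frac1d.
\end{equation}

Now explore the component $K$ of $v$ as in Section \ref{s: explore}. If $|K|=w\le\delta d$, then $Z_{wm}<w$ by \ref{E1}. Together with \eqref{e: late}, this proves the first claim. It also shows that
\[
\PP[|K|\ge k]\ge\PP[|K|>\delta d]\ge\theta_m\ge y-20\delta.
\]
Conversely, suppose that $|K|\ge k$. By \ref{E2}, either $Z_{wd}\ge w$ for all $w$, or $Z_{wm}\le Z_{wd}<w$ for some $w\ge k$. Thus $\PP[|K|\ge k]\le\theta_d+\frac1d\le y+21\delta$.
\end{proof}

Lemma \ref{l: concentration} turns this into a statement about sets.

\begin{lemma}\label{l: sets}
Let $(1-\delta)^2p\le q\le p$, and let $S\subseteq V$ with $|S|\ge d$. Then
\[
\PP\Big[\big||S\cap V_L(G_q)|-y|S|\big|\ge22\delta|S|\Big]\le\exp\left\{-\frac{2|S|}{\sqrt d}\right\}.
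\]
\end{lemma}
\begin{proof}
Let $f(H)=|S\cap V_L(H)|$. When an edge is added, no vertex leaves $V_L(H)$, and the vertices which enter it come from at most two components of order less than $k$. So Lemma \ref{l: concentration} applies with $b=2k$. By Lemma \ref{l: one vertex}, both expectations $\EE f(G_{(1\pm\delta)q})$ are within $21\delta|S|$ of $y|S|$. Taking $t=\delta|S|$, we see that the probability in question is at most $2\exp\{-\frac{\delta^2|S|}{2k}\}$. The claim follows, since $\frac{\delta^2}{2k}\ge\frac14d^{-3/8}\ge\frac3{\sqrt d}$ and $|S|\ge\sqrt d$.
\end{proof}

We come to the central step.

\begin{lemma}\label{l: kappa}
With probability at least $1-e^{-2M}$, we have $\kappa(G_{p_1})\le\frac{3M}\delta$.
\end{lemma}
\begin{proof}
Let $q=(1-\delta)p_1$. The following components of $G_q$ have a dense union: all those of order at least $k$, together with the at most $d$ components meeting $N(v)$, for each vertex $v$ with $d(v,V_L(G_q))<(y-22\delta)d$. At most $\frac n{\delta d}$ components have order greater than $\delta d$. By Lemma \ref{l: one vertex}, the expected number of components with order in $[k,\delta d]$ is at most $\frac nd$. By Lemma \ref{l: sets} with $S=N(v)$, each vertex $v$ calls for extra components with probability at most $e^{-2\sqrt d}$. Altogether,
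\[
\EE\kappa(G_q)\le\frac n{\delta d}+\frac nd+nd\,e^{-2\sqrt d}\le\frac{2n}{\delta d}\le\frac M\delta.
\]

Every component of $H$ lies in a component of $H+e$, and supersets of dense sets are dense, so $\kappa(H+e)\le\kappa(H)$. A union of $j$ components of $H+e$ is a union of at most $j+1$ components of $H$, so $\kappa(H)\le\kappa(H+e)+1$. We may thus apply the second inequality of Lemma \ref{l: concentration} to $f=-\kappa$ and $G_{p_1}$, with $b=1$ and $t=\frac{2M}\delta$. This gives
\[
\PP\left[\kappa(G_{p_1})\ge\EE\kappa(G_q)+\frac{2M}\delta\right]\le e^{-2M}.\qedhere
\]
\end{proof}

It remains to show that sprinkling connects the two sides of a balanced partition of a dense set. As in \cite{DEKK}, we extend the partition to the whole of $V$ and look for a path of length at most three. We estimate the probability of finding one directly.

\begin{lemma}\label{l: sprinkle}
Let $A\sqcup B$ be a partition of a dense set, with $|A|,|B|\ge\delta n$. The probability that $G_{p_2}$ contains no path from $A$ to $B$ is at most $\exp\{-\frac M{4\delta^2}\}$.
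\end{lemma}
\begin{proof}
Every vertex has at least $(y-22\delta)d\ge4\delta d$ neighbours in $A\cup B$. Hence there is a partition $V=A'\sqcup B'$ with $A\subseteq A'$ and $B\subseteq B'$, such that $d(v,A)\ge2\delta d$ for all $v\in A'\setminus A$, and $d(v,B)\ge2\delta d$ for all $v\in B'\setminus B$. Since $i(G)\ge C$, we have $e(A',B')\ge C\delta n$.

Let $X$ consist of $A$ and of those vertices of $A'\setminus A$ which are joined to $A$ by an edge of $G_{p_2}$. Define $Y\subseteq B'$ from $B$ in the same way. The events $\{v\in X\cup Y\}$, for $v\in V$, depend on pairwise disjoint sets of edges, and none of these edges runs between $A'$ and $B'$. Each of the events has probability at least $1-(1-p_2)^{2\delta d}\ge1-e^{-2\delta^2}\ge\delta^2$. Any edge of $G_{p_2}$ between $X$ and $Y$ yields a path from $A$ to $B$. Given $X$ and $Y$, there is no such edge with probability $(1-p_2)^{e(X,Y)}\le\exp\{-\frac\delta de(X,Y)\}$.

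If $\xi$ is an indicator variable with mean at least $\delta^2$ and $0\le t\le1$, then $\EE e^{-t\xi}\le1-\frac{\delta^2t}2\le e^{-\delta^2t/2}$. We use this first for the events $\{v\in Y\}$, with $v\in B'$ and $t=\frac\delta dd(v,X)$, and then for the events $\{u\in X\}$, with $u\in A'$ and $t=\frac{\delta^3}{2d}d(u,B')$. By independence,
\[
\EE\exp\left\{-\frac\delta de(X,Y)\right\}\le\EE\exp\left\{-\frac{\delta^3}{2d}e(X,B')\right\}\le\exp\left\{-\frac{\delta^5}{4d}e(A',B')\right\}\le\exp\left\{-\frac{\delta^6Cn}{4d}\right\}.
\]
As $\sqrt C=\delta^{-8}$, the last expression equals $\exp\{-\frac M{4\delta^2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}]
Since $p_1+p_2\le p$, we can couple $G_p$ with independent graphs $G_{p_1}$ and $G_{p_2}$ so that $G_{p_1}\cup G_{p_2}\subseteq G_p$. Expose $G_{p_1}$ first. By Lemma \ref{l: kappa}, except with probability $e^{-2M}$, there is a dense set $W$ which is the union of at most $\frac{3M}\delta$ components of $G_{p_1}$. Fix such a set, and expose $G_{p_2}$. By Lemma \ref{l: sprinkle} and the union bound, except with probability
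\[
2^{3M/\delta}\exp\left\{-\frac M{4\delta^2}\right\}\le e^{-2M},
\]
whenever these components are split into two groups, each covering at least $\delta n$ vertices, some path of $G_p$ joins the two groups.

Suppose that this is the case. Let $W_1,W_2,\ldots$ be the intersections of $W$ with the components of $G_p$, and note that each of them is a union of components of $G_{p_1}$. Let $j$ be the first index with $|W_1\cup\cdots\cup W_j|\ge\delta n$, which exists by \eqref{e: dense}. No path of $G_p$ joins this union to the rest of $W$, so the rest of $W$ has fewer than $\delta n$ vertices. Therefore, by \eqref{e: dense},
\[
|L_1|\ge|W_j|\ge|W|-2\delta n\ge(y-24\delta)n.
\]

On the other hand, by Lemma \ref{l: sets} with $S=V$, we have $|V_L(G_p)|\le(y+22\delta)n$ except with probability $e^{-2n/\sqrt d}\le e^{-2M}$, where we used $C\le d$. As $|L_1|\ge\delta n\ge k$, the component $L_1$ lies in $V_L(G_p)$, and so $|L_1|\le(y+22\delta)n$. Any other component either has order less than $k\le\delta n$, or lies in $V_L(G_p)\setminus L_1$, which has at most $46\delta n$ vertices. The total probability of failure is at most $3e^{-2M}\le e^{-M}$.
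\end{proof}

\section{Discussion and avenues for future research}\label{s: discussion}
The proof separates the roles of the two assumptions on $G$. Regularity alone gives Lemma \ref{l: kappa}: in every regular graph of large degree, a small number of percolation clusters contain nearly $yd$ neighbours of every vertex. Isoperimetry is used once, in Lemma \ref{l: sprinkle}, and only for sets of size between $\delta n$ and $\frac n2$. As in \cite{DEKK}, it is therefore enough to assume $\partial_G(S)\ge C|S|$ for sets of these sizes, an assumption which still forces $d\ge C$.

The exponent $\frac1{16}$ was chosen for convenience. A polynomial loss is built into the method, since the union bound in the last step has to be paid for by edges sprinkled with probability $\frac\delta d$, and this costs order $\delta n$ in the size of the giant. It is natural to ask whether the loss is real.

\begin{question}
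Fix $\epsilon>0$ and a large constant $C$, and let both $d$ and $\frac nd$ tend to infinity. Does $i(G)\ge C$ imply that typically $|L_1|\ge\left(y-e^{-\Omega_\epsilon(C)}\right)n$?
\end{question}

\end{document}
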